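\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\leqh}{\leq_{\mathrm h}}
\newcommand{\Dem}{\mathrm{Dem}}
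\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\title[Coanalytic closures and bases]{Coanalytic Closures and Bases\\from Translates of a Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under \(V=L\), Wang constructed coanalytic sets of every Hausdorff
dimension that are closed under a given family of tame operations on
\(\R^n\), and coanalytic bases of every dimension for effectively coded
pregeometries. We give a short proof of both theorems, with all their
uniformity. For each rational \(r\) we fix one Cantor set and make the set
under construction meet all its translates. A volume count then shows that
the dimension is at least \(r\). The point in each translate is found by a
single nested sequence of cubes. The proof needs no mass distributions and
no codes for null sets.
\end{abstract}
\maketitle
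\tableofcontents

\section{Introduction}

Consider countably many partial operations on \(\R^n\), for instance the
field operations on \(\R\). It is not evident that a set closed under them
can have Hausdorff dimension strictly between \(0\) and \(n\), still less
that such a set can have a simple definition. The same questions of
dimension and definability arise for Hamel bases and transcendence bases.
Wang \cite{Wan26} answered them under \(V=L\) in two general theorems,
restated below as Theorems~\ref{thm:A} and~\ref{thm:B}. The purpose of this
paper is to prove both, in full, by a simpler argument.

The subject begins with the Borel subgroups of \(\R\) of arbitrary dimension
found by Erd\H{o}s and Volkmann \cite{EV66}. Borel subrings of intermediate
dimension do not exist, by Edgar and Miller \cite{EM03} and Bourgain
\cite{Bou03}; in fact every proper analytic subring of \(\R\) has dimension
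zero \cite{EM03}. Mauldin \cite{Mau16}, completing an approach of Davies,
obtained subfields of all dimensions from the continuum hypothesis. Hamel
bases of \(\R\) of all dimensions exist in ZFC, by Lutz, Qi and Yu
\cite{LQY24}. Wang's theorems make such sets coanalytic.

The following definitions are those of \cite{Wan26}. Throughout, cubes are
compact, axis-parallel and of positive side.

\begin{definition}[Tame maps]\label{def:tame}
A partial map \(h:\R^n\rightharpoonup\R^n\) is \emph{tame} if, for some
\(\varepsilon_h>0\), each cube of side \(\ell\) has a subcube of side at
least \(\varepsilon_h\ell\) that lies in an open set \(U\) of one of three
kinds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(U\) is disjoint from the domain of \(h\);
\item \(h\) is defined and constant on \(U\);
\item each point of \(U\) has an open neighborhood on which \(h\) is a
      bi-Lipschitz map onto an open set.
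\end{enumerate}
\end{definition}

\begin{definition}[Coded function families]
Let \(I\) be a \(\Delta^1_1\) set of pairs \(\iota=(n,\gamma)\) with
\(n\ge1\) and \(\gamma\in2^\omega\). For \(\iota\in I\), let
\(\mathcal F_\iota=\{f_{\iota,e}:e\in\omega\}\) be a set of partial
operations of finite arity on \(\R^n\). We call
\((\mathcal F_\iota)_{\iota\in I}\) a \emph{coded function family} if:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item all projections and all nullary constants from \(\Q^n\) belong to
      \(\mathcal F_\iota\), and one stays in \(\mathcal F_\iota\) when
      composing, permuting or identifying variables, or adding dummy
      variables;
\item \(e\) computably determines the arity of \(f_{\iota,e}\), and
      \(f_{\iota,e}(\bar x)=y\) is a \(\Delta^1_1\) relation of
      \((\iota,e,\bar x,y)\);
\item fixing all but one of the arguments of a member of
      \(\mathcal F_\iota\) always gives a tame map.
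\end{enumerate}
For \(S\subseteq\R^n\), let \(\cl_\iota(S)\) be the set of values taken by
members of \(\mathcal F_\iota\) at tuples from \(S\).
\end{definition}

\begin{maintheorem}[Closures; Wang]\label{thm:A}
Suppose that \(V=L\). For every coded function family there are sets
\(A_\iota(\alpha)\subseteq\R^n\), for \(\iota=(n,\gamma)\in I\) and
\(\alpha\in[0,n]\), such that
\[
 G=\{(n,\gamma,\alpha,y):(n,\gamma)\in I,\ \alpha\in[0,n],\
                         y\in A_{(n,\gamma)}(\alpha)\}
\]
is lightface \(\Pi^1_1\) and:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(A_\iota(\alpha)\) is closed under \(\mathcal F_\iota\) and differs
      from \(\R^n\), and \(A_\iota(0)=\cl_\iota(\varnothing)\);
\item \(\dimH A_\iota(\alpha)=\alpha\);
\item \(A_\iota(\alpha)\) increases strictly with \(\alpha\), and for
      \(\alpha>0\) it is the union of the sets \(A_\iota(r)\) with
      \(r\in\Q\cap(0,\alpha)\).
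\end{enumerate}
In particular \(A_\iota(\alpha)\) is \(\Pi^1_1(\gamma,\alpha)\). When the
effective hypotheses hold relative to a real \(\delta\), the conclusion
holds with \(G\in\Pi^1_1(\delta)\).
\end{maintheorem}

The second theorem concerns bases.

\begin{definition}[Coded families of pregeometries]
With \(I\) as above, let \(\cl_\iota\) be a pregeometry on \(\R^n\) for each
\(\iota=(n,\gamma)\in I\). The family \((\cl_\iota)_{\iota\in I}\) is
\emph{coded} if:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item countable sets have countable closures;
\item \(x+x'\) always lies in \(\cl_\iota(\{x,x'\})\);
\item \(y\in\cl_\iota(\{x_1,\ldots,x_m\})\) is a \(\Delta^1_1\) relation of
      \(\iota\), \(y\) and the finite tuple \((x_1,\ldots,x_m)\).
\end{enumerate}
\end{definition}

\begin{maintheorem}[Bases; Wang]\label{thm:B}
Suppose that \(V=L\). For every coded family of pregeometries there are
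bases \(B_{(n,\gamma,s)}\) of \(\cl_{(n,\gamma)}\), for \((n,\gamma)\in I\)
and \(s\in[0,n]\), such that \(\dimH B_{(n,\gamma,s)}=s\) and
\[
 \mathcal G=\{(n,\gamma,s,y):(n,\gamma)\in I,\ s\in[0,n],\
                             y\in B_{(n,\gamma,s)}\}
\]
is lightface \(\Pi^1_1\). In particular \(B_{(n,\gamma,s)}\) is
\(\Pi^1_1(\gamma,s)\). When the effective hypotheses hold relative to a real
\(\delta\), the conclusion holds with \(\mathcal G\in\Pi^1_1(\delta)\).
\end{maintheorem}

By checking these hypotheses, Wang obtains coanalytic examples of every
possible dimension among proper subfields of \(\R\), elementary substructures
of the real exponential field, Hamel bases of \(\R^n\), and transcendence
bases of \(\C\). Those checks do not depend on how the two theorems are
proved, and we do not repeat them.

As in \cite{Wan26}, definability comes from Vidny\'anszky's selection theorem
\cite{Vid14}, which abstracts a method of Erd\H{o}s, Kunen and Mauldin
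\cite{EKM81} and of Miller \cite{Mil89}. We also keep four of Wang's devices:
rational tags on generators, minimal supports, recovery of a generator
through a local inverse, and spanning a point \(q\) by a pair
\(\{x,q-x\}\). The idea of treating countably many images of a point in turn,
at widely separated scales, comes from \cite{Wan26} and from the earlier work
of Richter \cite{Ric23}.

The main change is in the lower bound for the dimension. In \cite{Wan26} the
recursion runs through codes for all small sets, and a new point must avoid
the current one. For this, each step builds a Cantor set of suitable points
and computes its dimension by a mass distribution. Our recursion instead runs
through the translates of a fixed set \(K_n(r)\) of upper box dimension at
most \(n-r\). A set that meets all these translates has dimension at least
\(r\), whichever points it contains. So each step needs only \emph{one}
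suitable point, and nothing has to be known about the size of the set of
such points. To find it we follow one nested sequence of cubes. A single
limit, \eqref{eq:limit} below, then shows both that the relevant images of
the point lie in a fixed set of dimension at most \(r\) and that they code a
prescribed real.

This replaces the two Cantor constructions
\cite[Propositions~3.5 and~3.7]{Wan26}, their measure estimates and chart
lemmas, and the null-set codes of \cite[Section~4]{Wan26}. The recursions
also become simpler, with one kind of demand each. They need no reserved
points and no coherence condition on histories: the closures are proper
because they are Lebesgue null, and independence follows by induction. No
result of \cite{Wan26} is used. Apart from elementary properties of Hausdorff
dimension, the outside inputs are Lemma~\ref{lem:effective} and
Theorem~\ref{thm:selection}, both of which the original proof also uses.

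Section~\ref{sec:prelim} states these inputs, and Section~\ref{sec:points}
contains all the geometry. Sections~\ref{sec:A} and~\ref{sec:B} prove the two
theorems. Section~\ref{sec:remarks} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

Distances in \(\R^n\) are taken in the maximum norm \(\|\cdot\|\). We use that
Hausdorff dimension can be computed from covers by cubes, that the dimension
of a countable union is the supremum of the dimensions, and that subsets of
\(\R^n\) of dimension less than \(n\) are Lebesgue null \cite{Fal14}.

\begin{convention}
A \emph{real} is an element of \(\omega^\omega\). In effective statements a
point of \(\R^n\) is identified with the real coding the Dedekind cuts of its
coordinates. Tuples and sequences of reals are coded as reals in a standard
computable way. A \emph{history} is a sequence of reals of length at most
\(\omega\). We fix the parameter \(\delta\) of the two theorems, taking it
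computable in the lightface case. The notation \(u\leqh v\) means
\(u\in\Delta^1_1(v)\), and is never relativized to \(\delta\).
\end{convention}

The following facts are standard; see \cite{Mos09}, and
\cite[Corollary~29.3]{Mil95} for (c).

\begin{lemma}\label{lem:effective}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The classes \(\Delta^1_1(\delta)\) and \(\Pi^1_1(\delta)\) are closed
      under \(\wedge\), \(\vee\) and number quantifiers, and
      \(\Pi^1_1(\delta)\) is closed under universal real quantifiers.
\item The relation \(\leqh\) is transitive and \(\Pi^1_1\), and a finite
      tuple of reals \(\leqh v\) is itself \(\leqh v\). If \(\{u\}\) is a
      \(\Delta^1_1(v)\) set, then \(u\leqh v\).
\item For every \(\Pi^1_1(\delta)\) relation \(W\), the set
      \(\{v:(\exists t\leqh v)\,W(v,t)\}\) is \(\Pi^1_1(\delta)\).
\end{enumerate}
\end{lemma}

\begin{theorem}[{Vidny\'anszky \cite[Theorem~3.4]{Vid14}}]
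\label{thm:selection}
Suppose that \(V=L\). Let \(\mathscr F(a,p,b)\) be a \(\Pi^1_1(\delta)\)
relation between a history and two reals, such that for all \(a,p,u\) some
\(b\) satisfies \(\mathscr F(a,p,b)\) and \(u\leqh b\). Then there is a
sequence \((a_\xi,p_\xi,b_\xi)_{\xi<\omega_1}\) of triples satisfying
\(\mathscr F\) in which every real occurs as some \(p_\xi\), each \(a_\xi\)
enumerates \(\{b_\eta:\eta<\xi\}\), and \(Y=\{b_\xi:\xi<\omega_1\}\) is
\(\Pi^1_1(\delta)\).
\end{theorem}

We apply it in the following form.

\begin{corollary}\label{cor:recursion}
Suppose that \(V=L\). Let \(\Dem\) be a \(\Delta^1_1(\delta)\) set of reals,
called demands, and let \(R(a,p,z)\) be \(\Pi^1_1(\delta)\). Suppose that for
every history \(a\), demand \(p\) and real \(u\), some \(z\) satisfies
\(R(a,p,z)\) and \(u\leqh z\). Then there are pairs \(b_\xi=(p_\xi,z_\xi)\)
and histories \(a_\xi\) enumerating \(\{b_\eta:\eta<\xi\}\), for
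\(\xi<\omega_1\), such that every demand is some \(p_\xi\),
\(R(a_\xi,p_\xi,z_\xi)\) holds whenever \(p_\xi\) is a demand, and
\(Y=\{b_\xi:\xi<\omega_1\}\) is \(\Pi^1_1(\delta)\).
\end{corollary}

\begin{proof}
Let \(\mathscr F(a,p,b)\) say that \(b\) is a pair \((p,z)\) and that either
\(p\notin\Dem\) or \(R(a,p,z)\). Apply Theorem~\ref{thm:selection}.
\end{proof}

A \emph{pregeometry} is a closure operator \(\cl\) of finite character with
the exchange property: if \(y\in\cl(J\cup\{x\})\setminus\cl(J)\), then
\(x\in\cl(J\cup\{y\})\). A set is \emph{independent} if none of its points
lies in the closure of the others, and a \emph{basis} if moreover its closure
is the whole space. By exchange, an independent set \(J\) stays independent
when a point outside \(\cl(J)\) is added. By finite character, independence
passes to unions of chains.

\section{Coded points}\label{sec:points}

Fix \(n\ge1\) and a rational \(r\in[0,n)\). For \(j\ge1\), put
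\[
 N_j=\Bigl\lceil (j-1)!+\frac rn\bigl(j!-(j-1)!\bigr)\Bigr\rceil,
 \qquad \rho_j=2^{-N_j},\qquad \sigma_j=2^{-j!}.
\]
Then \((j-1)!\le N_j\le j!\) and \(N_j/j!\to r/n<1\). Hence
\begin{equation}\label{eq:scales}
 \rho_{j+1}\le\sigma_j\le\rho_j
 \qquad\text{and}\qquad j^2\sigma_j/\rho_j\longrightarrow0.
\end{equation}

\begin{definition}\label{def:sets}
Let \(D\) be the set of integers in \(\bigcup_{j\ge1}(N_j,j!]\), and for
\(y\in\R^n\) let
\[
 \varphi_j(y)=\frac{\dist\bigl(y,(\rho_j/j)\Z^n\bigr)}{j\sigma_j}.
\]
Define
\begin{align*}
 K_n(r)&=\Bigl\{\sum_{i\in D}2^{-i}d_i:d_i\in\{0,1\}^n\Bigr\},\\
 E_n(r)&=\{y\in\R^n:\varphi_j(y)<1\text{ for infinitely many }j\}.
\end{align*}
\end{definition}

The set \(D\) and the functions \(\varphi_j\) are computable uniformly in
\(n,r,j\). So membership in the compact set \(K_n(r)\) and in \(E_n(r)\) is
arithmetic, uniformly in \(n\) and \(r\).

Sets defined by blocks of free digits are classical, and part (b) of the next
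lemma is an instance of the product inequality
\(\dimH(A\times K)\le\dimH A+\overline{\dim}_{\mathrm B}K\); see \cite{Tri82}
and \cite[Chapter~7]{Fal14}. We give the direct proof.

\begin{lemma}[Dimension bounds]\label{lem:dimension}
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\dimH E_n(r)\le r\).
\item If \(A\subseteq\R^n\) meets \(q+K_n(r)\) for every \(q\in\R^n\), then
      \(\dimH A\ge r\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let \(t>r\). Within a fixed bounded set, the points with
\(\varphi_j<1\) are covered by \(O((j/\rho_j)^n)\) cubes of side
\(2j\sigma_j\). The numbers
\[
 (j/\rho_j)^n(j\sigma_j)^t=2^{-(t-r+o(1))j!}
\]
are summable. Using the cubes with \(j\ge j_0\) and letting
\(j_0\to\infty\), we see that every bounded part of \(E_n(r)\) has
\(t\)-dimensional Hausdorff measure zero.

For (b), write \(K=K_n(r)\). In each block of integers \(((j-1)!,j!]\), the
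set \(D\) occupies a final segment of proportion at most \(1-r/n\). Therefore
\(|D\cap[1,m]|\le(1-r/n)m\) for every \(m\ge0\). Fixing the digits \(d_i\)
with \(i\le m\), we cover \(K\) by at most \(2^{(n-r)m}\) cubes of side
\(2^{-m}\).

Let \(C\) be a cube of side \(\ell\le1\), and choose \(m\ge0\) with
\(\ell\le2^{-m}<2\ell\). The set \(C-K=\{x-y:x\in C,\ y\in K\}\) is covered
by at most \(2^{(n-r)m}\) cubes of side \(2^{1-m}\), so its volume is at most
\(2^n2^{-rm}\le4^n\ell^r\). By hypothesis \(A-K=\R^n\). Hence every countable
cover of \(A\) by cubes of sides \(\ell_i\le1\) has
\(\sum_i\ell_i^r=\infty\).
\end{proof}

\begin{proposition}[A coded point in every translate]\label{prop:point}
Let \(h_0,h_1,\ldots:\R^n\rightharpoonup\R^n\) be tame maps, not necessarily
distinct, let \(q\in\R^n\), and let \(u\) be a real. There is
\(z\in q+K_n(r)\) such that each \(h=h_e\) satisfies one of the following:
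\begin{enumerate}[label=\textup{(\roman*)}]
\item \(h(z)\) is undefined;
\item \(h\) is defined and constant near \(z\);
\item \(h\) is defined and injective near \(z\), \(h(z)\in E_n(r)\), and
      \(u\leqh h(z)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Choose \(c\in(0,1)\) with \(u\leqh c\), for example the continued fraction
with partial quotients \(u(i)+1\). Partition the positive integers into
infinite computable sets \(\Omega_0,\Omega_1,\ldots\). By \eqref{eq:scales},
for each \(e\) we can fix \(j_e\in\Omega_e\) with
\(\varepsilon_{h_e}\rho_{j_e}\ge2\sigma_{j_e}\).

We choose cubes \(P_1\supseteq Q_1\supseteq P_2\supseteq Q_2\supseteq\cdots\),
where \(P_j\) has side \(\rho_j\) and \(Q_j\) has side \(\sigma_j\). Start
with \(P_1=q+[0,\rho_1]^n\). Given \(P_j\), divide it into a grid of cubes of
side \(\sigma_j\), called cells. Let \(e\) be such that \(j\in\Omega_e\), and
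select a cell \(Q_j\) as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \(j=j_e\), apply Definition~\ref{def:tame} to \(h_e\) and \(P_j\).
      The resulting subcube has side at least \(2\sigma_j\), so it contains
      a cell. Take that cell.
\item If \(j\ne j_e\) and some \(w\in P_j\) satisfies
      \(\varphi_j(h_e(w))=c\), fix such a point \(w_j\) and take a cell
      containing it.
\item Otherwise take any cell.
\end{enumerate}
Let \(P_{j+1}\) be the cube of side \(\rho_{j+1}\) with the same lower corner
as \(Q_j\), and let \(z\) be the common point of all these cubes. The lower
corner of \(Q_j\) is that of \(P_j\) plus a vector
\(\sum_{N_j<i\le j!}2^{-i}d_i\) with \(d_i\in\{0,1\}^n\). Hence
\(z\in q+K_n(r)\).

Fix \(h=h_e\), and suppose that (i) and (ii) fail. Since \(z\in Q_{j_e}\),
rule (1) shows that, for some \(\kappa\), the map \(h\) is
\(\kappa\)-bi-Lipschitz on an open neighborhood \(U\) of \(z\) with \(h(U)\)
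open. We claim that rule (2) is used at all sufficiently large
\(j\in\Omega_e\).

For such \(j\) we have \(P_j\subseteq U\). Let \(x_j\) be the center of
\(P_j\). Take a point of \((\rho_j/j)\Z^n\) nearest to \(h(x_j)\), and add
\(cj\sigma_j\) to its first coordinate to obtain a point \(y_j\). By
\eqref{eq:scales}, this displacement is at most half the lattice spacing.
Therefore
\[
 \varphi_j(y_j)=c\qquad\text{and}\qquad\|y_j-h(x_j)\|\le\rho_j/j.
\]
In particular \(y_j\to h(z)\). As \(h(U)\) is open, for large \(j\) we have
\(y_j=h(w)\) with \(w\in U\), and
\(\|w-x_j\|\le\kappa\rho_j/j\le\rho_j/2\). Thus \(w\in P_j\), which proves
the claim.

For these \(j\), both \(z\) and \(w_j\) lie in \(Q_j\subseteq U\). Since
\(\varphi_j\) has Lipschitz constant \(1/(j\sigma_j)\),
\[
 |\varphi_j(h(z))-c|=|\varphi_j(h(z))-\varphi_j(h(w_j))|
 \le\frac{\kappa\sigma_j}{j\sigma_j}=\frac\kappa j.
\]
Consequently
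\begin{equation}\label{eq:limit}
 \lim_{j\to\infty,\ j\in\Omega_e}\varphi_j(h(z))=c.
\end{equation}
Because \(c<1\), this gives \(h(z)\in E_n(r)\). Because \(\Omega_e\) and the
sequence \((\varphi_j)\) are computable, it also defines the cut of \(c\)
arithmetically from \(h(z)\). So \(u\leqh c\leqh h(z)\), and (iii) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Fix a coded function family. A \emph{demand} is a triple \(p=(\iota,r,q)\)
with \(\iota=(n,\gamma)\in I\), \(r\in\Q\cap(0,n)\) and \(q\in\R^n\). A
\emph{record} is a pair \((p,z)\) consisting of such a demand and a point
\(z\in\R^n\); it has \emph{label} \(\iota\), \emph{tag} \(r\) and \emph{point}
\(z\). Demands and records form \(\Delta^1_1(\delta)\) sets.

For a history \(a\), let \(\mathcal T_\iota(a)\) consist of the maps
\[
 h(x)=f_{\iota,e}(x_1,\ldots,x_m,x),\qquad m\ge0,
\]
where \(x_1,\ldots,x_m\) are points of records with label \(\iota\) that occur
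in \(a\). This is a countable family of tame maps, and it contains the
identity. Each \(h\) is specified by a natural number, which codes \(e\) and
\(m\) positions in \(a\). By (F2), \(h(x)=y\) is a \(\Delta^1_1(\delta)\)
relation of that number and of \(\iota,a,x,y\).

Let \(R(a,p,z)\) say that \(p=(\iota,r,q)\) is a demand, that
\(z\in q+K_n(r)\), and that for all \(h\in\mathcal T_\iota(a)\) and
\(y\in\R^n\),
\begin{equation}\label{eq:R}
 y=h(z)\ \text{ and }\ y\notin h(\Q^n)
 \quad\Longrightarrow\quad
 y\in E_n(r)\ \text{ and }\ (a,p,z)\leqh y.
\end{equation}
Here \(h(\Q^n)\) is the set of values of \(h\) at rational points of its
domain.

\begin{lemma}\label{lem:A-step}
The relation \(R\) satisfies the hypotheses of
Corollary~\ref{cor:recursion}.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:R} is \(\Delta^1_1(\delta)\), the right side is
\(\Pi^1_1\), and \(h\) and \(y\) are quantified universally. So \(R\) is
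\(\Pi^1_1(\delta)\).

Given \(a\), a demand \(p=(\iota,r,q)\) and a real \(u\), apply
Proposition~\ref{prop:point} to the family \(\mathcal T_\iota(a)\), the point
\(q\) and the real \((\delta,a,p,u)\). Let \(z\) be the resulting point. The
identity must fall under (iii), so \(u\leqh z\).

Suppose that \(y=h(z)\notin h(\Q^n)\). Then (i) fails for \(h\), and so does
(ii), since \(\Q^n\) is dense. Thus \(y\in E_n(r)\) and
\((\delta,a,p)\leqh y\), and \(z\) is the only solution of \(h(x)=y\) in some
cube with rational vertices. It follows that \(\{z\}\) is a
\(\Delta^1_1(\delta,a,p,y)\) set. Lemma~\ref{lem:effective}(b) gives
\(z\leqh y\), which completes the proof of \eqref{eq:R}.
\end{proof}

Let \(b_\xi=(p_\xi,z_\xi)\), \(a_\xi\) and \(Y\) be given by
Corollary~\ref{cor:recursion}. Let \(Y_\iota(\alpha)\) be the set of records
in \(Y\) with label \(\iota\) and tag less than \(\alpha\), and put
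\[
 A_\iota(\alpha)=\cl_\iota\bigl(\{z:(p,z)\in Y_\iota(\alpha)\}\bigr).
\]
The next proof is Wang's minimal-support argument \cite[Lemma~5.5]{Wan26}.

\begin{lemma}[Minimal supports]\label{lem:support}
Let \(y\in A_\iota(\alpha)\setminus\cl_\iota(\varnothing)\). Then
\(y\in E_n(r)\) for some \(r\in\Q\cap(0,\alpha)\). Moreover, \(y\) lies in
the closure of the points of finitely many records in \(Y_\iota(\alpha)\),
each of which is hyperarithmetic in \(y\).
\end{lemma}

\begin{proof}
Write \(y=f(z_{\xi_1},\ldots,z_{\xi_m})\) with \(f\in\mathcal F_\iota\), all
\(b_{\xi_i}\in Y_\iota(\alpha)\), and \(m\) as small as possible. Then
\(m\ge1\). Since variables can be identified and permuted, we may assume
that \(\xi_1<\cdots<\xi_m\). Put \(\xi=\xi_m\) and
\(h(x)=f(z_{\xi_1},\ldots,z_{\xi_{m-1}},x)\), so that
\(h\in\mathcal T_\iota(a_\xi)\).

By (F1), substituting a rational vector for the last variable of \(f\) gives
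a member of \(\mathcal F_\iota\) of arity \(m-1\). Minimality therefore
implies \(y\notin h(\Q^n)\). Now \eqref{eq:R} at stage \(\xi\) shows that
\(y\in E_n(r)\), where \(r\) is the tag of \(b_\xi\), and that
\((a_\xi,b_\xi)\leqh y\). The other records \(b_{\xi_i}\) are entries of
\(a_\xi\), so they too are hyperarithmetic in \(y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (F1), \(A_\iota(\alpha)\) contains the points of the records in
\(Y_\iota(\alpha)\) and is closed under \(\mathcal F_\iota\). Since
\(Y_\iota(0)\) is empty, \(A_\iota(0)\) is the countable set
\(\cl_\iota(\varnothing)\). Lemma~\ref{lem:support} gives
\[
 A_\iota(\alpha)\subseteq\cl_\iota(\varnothing)\cup
 \bigcup_{r\in\Q\cap(0,\alpha)}E_n(r).
\]
Hence \(\dimH A_\iota(\alpha)\le\alpha\) by Lemma~\ref{lem:dimension}(a).
Each of the countably many sets on the right has dimension less than \(n\).
So \(A_\iota(\alpha)\) is Lebesgue null, and differs from \(\R^n\), even when
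\(\alpha=n\). This proves (1).

For \(r\in\Q\cap(0,\alpha)\) and \(q\in\R^n\), the demand \((\iota,r,q)\) puts
a point of \(q+K_n(r)\) into \(A_\iota(\alpha)\). By
Lemma~\ref{lem:dimension}(b), \(\dimH A_\iota(\alpha)\ge r\) for every such
\(r\). This proves (2).

The sets \(A_\iota(\alpha)\) increase with \(\alpha\), and by (2) they do so
strictly. If \(\alpha>0\), each element of \(A_\iota(\alpha)\) is generated
from finitely many records, whose tags all lie below some
\(r\in\Q\cap(0,\alpha)\). This proves (3).

Finally, for \(v=(n,\gamma,\alpha,y)\), let \(W(v,t)\) say that
\(\iota=(n,\gamma)\in I\), that \(\alpha\in[0,n]\), and that \(t\) is a finite,
possibly empty, list of records in \(Y_\iota(\alpha)\) whose points have \(y\)
in their \(\cl_\iota\)-closure. Membership in \(Y\) is \(\Pi^1_1(\delta)\) and
the other clauses are \(\Delta^1_1(\delta)\), so \(W\) is \(\Pi^1_1(\delta)\).
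We have
\[
 v\in G\quad\Longleftrightarrow\quad(\exists t\leqh v)\,W(v,t).
\]
Indeed, any witness shows that \(y\in A_\iota(\alpha)\). Conversely, the empty
list is a witness if \(y\in\cl_\iota(\varnothing)\), and
Lemma~\ref{lem:support} supplies one for every other
\(y\in A_\iota(\alpha)\). By Lemma~\ref{lem:effective}(c), \(G\) is
\(\Pi^1_1(\delta)\).
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Fix a coded family of pregeometries. A \emph{label} is now a triple
\(\lambda=(n,\gamma,s)\) with \((n,\gamma)\in I\) and \(s\in[0,n]\). When the
label is clear we write \(\cl\) for \(\cl_{(n,\gamma)}\). A \emph{demand} is a
triple \(p=(\lambda,r,q)\) with
\[
 r\in\Q\cap[0,n),\qquad r\le s,\qquad q\in\R^n.
\]
A \emph{record} is a pair \((p,z)\) in which \(p\) is such a demand and
\(z=(x,x')\in\R^n\times\R^n\). It has label \(\lambda\) and points \(x\) and
\(x'\), which may coincide. For a history \(a\), let \(J_\lambda(a)\) be the
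set of points of the records in \(a\) with label \(\lambda\).

Let \(R(a,p,z)\) say that \((p,z)\) is a record as above and that, with
\(J=J_\lambda(a)\):
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item \(x\in q+K_n(r)\) and \(x\notin\cl(J\cup\{q\})\);
\item \(x'=x\) if \(q\in\cl(J)\), and \(x'=q-x\) otherwise;
\item each \(y\in\{x,x'\}\) satisfies \(y\in E_n(r)\) and \((p,z)\leqh y\).
\end{enumerate}

\begin{lemma}\label{lem:B-step}
This relation satisfies the hypotheses of Corollary~\ref{cor:recursion}.
\end{lemma}

\begin{proof}
Demands and records form \(\Delta^1_1(\delta)\) sets. By finite character,
membership in \(\cl(J)\) or \(\cl(J\cup\{q\})\) is expressed by (C3) and a
quantifier over finite lists of positions in \(a\). So (B1) and (B2) are
\(\Delta^1_1(\delta)\), while (B3) is \(\Pi^1_1\).

Let \(a\), a demand \(p\) and a real \(u\) be given. By (C1), only countably
many reals are hyperarithmetic in some point of \(\cl(J\cup\{q\})\). Let
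\(u'\) be a real that is not. Apply Proposition~\ref{prop:point} to the two
maps \(x\mapsto x\) and \(x\mapsto q-x\), the point \(q\), and the real
\((p,u,u')\). Both maps are isometries of \(\R^n\), so they are tame and fall
under (iii). We obtain \(x\in q+K_n(r)\) such that \(x\) and \(q-x\) lie in
\(E_n(r)\), and \((p,u,u')\) is hyperarithmetic in each of them.

The choice of \(u'\) gives (B1). Define \(x'\) by (B2), and put \(z=(x,x')\).
From either of \(x\) and \(q-x\) we recover \(p\) hyperarithmetically, hence
\(q\), and hence the other point. This gives (B3). Also \(u\leqh x\leqh z\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Corollary~\ref{cor:recursion}, and let \(B_\lambda\) be the set of points
of the records in \(Y\) with label \(\lambda\). It is the union of the
increasing chain \((J_\lambda(a_\xi))_{\xi<\omega_1}\), which starts from
\(\varnothing\) and is continuous at limits.

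To prove that \(B_\lambda\) is independent, it therefore suffices to consider
one stage, at which \(x\) and \(x'\) are added to an independent set \(J\). By
(B1), \(J\cup\{x\}\) is independent. If \(q\in\cl(J)\), nothing else is added.
Otherwise \(x'=q-x\). If \(x'\) belonged to \(\cl(J\cup\{x\})\), then so would
\(q=x+x'\) by (C2). Exchange would give \(x\in\cl(J\cup\{q\})\), contrary to
(B1). So \(J\cup\{x,x'\}\) is independent.

In both cases \(q\in\cl(J\cup\{x,x'\})\). Since \((\lambda,0,q)\) is a demand
for every \(q\in\R^n\), the set \(B_\lambda\) is a basis.

Let \(r\) range over the rationals in \([0,n)\) with \(r\le s\); their supremum
is \(s\). By (B3), \(B_\lambda\) is contained in the union of the sets
\(E_n(r)\). By (B1), it meets every translate of each \(K_n(r)\).
Lemma~\ref{lem:dimension} gives \(\dimH B_\lambda=s\).

Finally, (B3) shows that \((\lambda,y)\in\mathcal G\) exactly when some
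\(b\leqh(\lambda,y)\) is a record in \(Y\) that has label \(\lambda\) and has
\(y\) among its points. By Lemma~\ref{lem:effective}(c), \(\mathcal G\) is
\(\Pi^1_1(\delta)\).
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

\begin{remark}[Large intersections]
Section~\ref{sec:points} is carried out in ZFC. It shows in particular that
\(\bigcap_e h_e^{-1}(E_n(r))\) has dimension \(r\) for every sequence of
bi-Lipschitz homeomorphisms \(h_e\) of \(\R^n\). Such behavior of
approximation sets is familiar from Falconer's theory of sets with large
intersection \cite{Fal94}. We have not used that theory, and the recursion
needs the additional conclusion \(u\leqh h_e(z)\).
\end{remark}

\begin{remark}[Packing dimension]
Every closure or basis of positive Hausdorff dimension constructed here has
packing dimension \(n\). Indeed, let \(r>0\). The set \(K_n(r)\) is covered by
\(2^{n(j-1)!}=\rho_j^{-o(1)}\) cubes of side \(\rho_j\). If a bounded set \(X\)
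has upper box dimension less than some \(t<n\), then \(X-K_n(r)\) has outer
measure at most \(\rho_j^{\,n-t-o(1)}\) as \(j\to\infty\), and so is null. A
set that meets every translate of \(K_n(r)\) is therefore not a countable
union of such sets \(X\), which is the assertion.
\end{remark}

Thus the construction does not decide the following case of
\cite[Question~7.9]{Wan26}.

\begin{question}[Wang]
If \(V=L\), can a coanalytic subring of \(\R\) have positive Hausdorff
dimension and packing dimension less than \(1\)?
\end{question}

\begin{thebibliography}{EKM81}

\bibitem[Bou03]{Bou03}
J.~Bourgain, \emph{On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures},
Geom. Funct. Anal. \textbf{13} (2003), 334--365.

\bibitem[EM03]{EM03}
G.~A. Edgar and C.~Miller, \emph{Borel subrings of the reals},
Proc. Amer. Math. Soc. \textbf{131} (2003), 1121--1129.

\bibitem[EKM81]{EKM81}
P.~Erd\H{o}s, K.~Kunen and R.~D. Mauldin, \emph{Some additive properties of
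sets of real numbers}, Fund. Math. \textbf{113} (1981), 187--199.

\bibitem[EV66]{EV66}
P.~Erd\H{o}s and B.~Volkmann, \emph{Additive Gruppen mit vorgegebener
Hausdorffscher Dimension}, J. Reine Angew. Math. \textbf{221} (1966),
203--208.

\bibitem[Fal94]{Fal94}
K.~J. Falconer, \emph{Sets with large intersection properties},
J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem[Fal14]{Fal14}
K.~J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and
Applications}, third edition, Wiley, 2014.

\bibitem[LQY24]{LQY24}
J.~H. Lutz, R.~Qi and L.~Yu, \emph{The point-to-set principle and the
dimensions of Hamel bases}, Computability \textbf{13} (2024);
arXiv:2109.10981.

\bibitem[Mau16]{Mau16}
R.~D. Mauldin, \emph{Subfields of \(\R\) with arbitrary Hausdorff dimension},
Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 157--165.

\bibitem[Mil89]{Mil89}
A.~W. Miller, \emph{Infinite combinatorics and definability},
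Ann. Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem[Mil95]{Mil95}
A.~W. Miller, \emph{Descriptive Set Theory and Forcing},
Lecture Notes in Logic 4, Springer, 1995.

\bibitem[Mos09]{Mos09}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition,
American Mathematical Society, 2009.

\bibitem[Ric23]{Ric23}
L.~Richter, \emph{Co-analytic counterexamples to Marstrand's projection
theorem}, arXiv:2301.06684.

\bibitem[Tri82]{Tri82}
C.~Tricot, \emph{Two definitions of fractional dimension},
Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 57--74.

\bibitem[Vid14]{Vid14}
Z.~Vidny\'anszky, \emph{Transfinite inductions producing coanalytic sets},
Fund. Math. \textbf{224} (2014), 155--174; arXiv:1209.4267.

\bibitem[Wan26]{Wan26}
Y.~Wang, \emph{Coanalytic closures and bases of prescribed Hausdorff
dimension}, arXiv:2610.09707.

\end{thebibliography}
\end{document}
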